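\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bW}{\mathbf W}
\newcommand{\bB}{\mathbf B}
\newcommand{\bH}{\mathbf H}
\newcommand{\bP}{\mathbf P}
\newcommand{\bI}{\mathbf I}

\begin{document}
\title{\bf A Short Proof of the Limit Law for Eigenvalues of Products of Independent Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\bW$ be the product of $m$ independent $n\times n$ matrices with independent entries $n^{-1/2}X^{(\nu)}_{jk}$, where the complex random variables $X^{(\nu)}_{jk}$ are centered, have variance one and have uniformly integrable squares. G\"otze and Tikhomirov showed that the mean eigenvalue distribution of $\bW$ tends to the law of $\zeta^m$, with $\zeta$ uniform on the unit disc. We give a short, self-contained proof under the same hypotheses. The characteristic polynomial is compared with its explicit second moment by revealing rows one at a time. The antisymmetry of the determinant bounds the total influence of the rows not yet revealed, so that Chebyshev's inequality suffices. No limit distribution of singular values, Stieltjes transform, bound on intermediate singular values or comparison with Gaussian matrices is needed.
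\end{abstract}

\section{Introduction}
Fix an integer $m\ge1$. For each $n$ let $X^{(\nu)}_{jk}$, $1\le j,k\le n$, $1\le\nu\le m$, be independent complex random variables such that
\begin{equation}\label{moments}
\E X^{(\nu)}_{jk}=0,\qquad \E|X^{(\nu)}_{jk}|^2=1 .
\end{equation}
Put $\bX^{(\nu)}=n^{-1/2}(X^{(\nu)}_{jk})_{j,k=1}^n$ and $\bW=\bX^{(1)}\cdots\bX^{(m)}$. The eigenvalues $\lambda_1,\dots,\lambda_n$ of $\bW$ have the mean distribution function
$$
F_n(x,y)=\frac1n\,\E\,\#\{k:\ \re\lambda_k\le x,\ \im\lambda_k\le y\}.
$$
Write $\mu$ for the uniform distribution on the unit disc. Its image under the map $z\mapsto z^m$ has density $(\pi m)^{-1}|z|^{2/m-2}$ on the disc, and we denote the distribution function of this image by $G(x,y)$. Our purpose is to give a new proof of two theorems of G\"otze and Tikhomirov \cite{GT:prod}.

\begin{thm}\label{main}
Suppose that the variables $X^{(\nu)}_{jk}$ are independent copies of one fixed random variable satisfying \eqref{moments}. Then
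\begin{equation}\label{claim}
\sup_{x,y}|F_n(x,y)-G(x,y)|\to0\qquad(n\to\infty).
\end{equation}
\end{thm}

This is a special case of the second theorem, in which the distributions may depend on all the indices and on $n$.

\begin{thm}\label{general}
The convergence \eqref{claim} holds whenever the independent variables $X^{(\nu)}_{jk}$ satisfy \eqref{moments} and
\begin{equation}\label{ui}
\lim_{K\to\infty}\ \sup_{n,\nu,j,k}\E|X^{(\nu)}_{jk}|^2I\{|X^{(\nu)}_{jk}|>K\}=0 .
\end{equation}
\end{thm}

\begin{rem}
The proof also gives weak convergence in probability of the empirical eigenvalue distribution itself; see \eqref{final}. The case $m=1$ is the circular law, which is proved here and not assumed.
\end{rem}

\subsection{Discussion of results}
For Gaussian factors the limit was found by Burda, Janik and Waclaw (2010), \cite{BJW}. They used a block cyclic linearization, which appears earlier in \cite{GJJN} and which we use as well. O'Rourke and Soshnikov (2011), \cite{OS}, obtained almost sure convergence by this linearization, assuming a moment of order $2+\eta$. Universality theorems that cover products are due to Bordenave (2011), \cite{Bo}, and to G\"otze, K\"osters and Tikhomirov (2015), \cite{GKT}.

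The proof in \cite{GT:prod} follows the scheme developed for the circular law in \cite{Bai,GT:circ,TV}; see \cite{BC} for a survey. In this scheme $\log|\det(\bW-z\bI)|$ is written as a sum over singular values, and there are three tasks:
\begin{itemize}
\item[(a)] to find the limit distribution of the singular values and compute its logarithmic integral;
\item[(b)] to control the $o(n)$ singular values just above the minimal one;
\item[(c)] to bound the minimal singular value from below.
\end{itemize}
The papers \cite{OS,Bo,GKT} use variants of this scheme. For $m=1$, Sah, Sahasrabudhe and Sawhney (2023), \cite{SSS}, treat (b) and (c) by adding rows and columns one at a time, while retaining (a).

The work closest to ours is that of Han and Song (2026), \cite{HS}. They prove the circular law for doubly stochastic variance profiles by showing that $\log|\det|$ is close to $\frac12\log\E|\det|^2$, a comparison proposed earlier by Fyodorov for permanental polynomials (see the account in \cite{HS}). Our overall plan is the same. Applied to the linearization, their result gives \eqref{claim} under an additional Dini condition on the concentration function of the entries. That condition excludes atoms, and in particular random signs. Their comparison requires a smoothing of the entries, a combinatorial bound for the fourth moment of the determinant, exponential concentration of its logarithm, and a row replacement argument to undo the smoothing.

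Here the comparison is made with second moments only. We follow the conditional expectation of $|\det|^2$ as rows are revealed. Lemma \ref{influence} says that the influences of the remaining rows on this quantity sum to at most $m$, whatever has been revealed so far. Consequently one can keep finding a row that costs almost nothing to reveal, until fewer than $n^{2/3}$ rows are left (Theorem \ref{reveal}). These two statements appear to be new, and they replace both (a) and (b). They rest on a simple inequality for alternating forms, known in physics as the Pauli bound on occupation numbers \cite{Co}. A row by row analysis of a related quadratic martingale occurs in Chen's work on permanents \cite{Ch}. The orthogonality behind the second moment formula is classical; it was used outside the unit disc in \cite{BCG}.

Task (c) remains, but it is needed only with probability tending to one. We prove it in full by the standard method of Koml\'os \cite{Ko} and Rudelson and Vershynin \cite{RV} (compare \cite[Appendix A]{BC}), and claim no novelty for that step. Apart from textbook facts, the only result we quote is Erd\H os' form of the Littlewood--Offord inequality, which is stated in the Appendix.

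Section \ref{aux} contains the algebraic preliminaries and Section \ref{cond} the main argument. Section \ref{singular} deals with (c), and Theorem \ref{general} is deduced in Section \ref{proof}. Two elementary probability estimates are proved in the Appendix.

Conditions \eqref{moments} and \eqref{ui} are assumed throughout, and $n$ is large. Positive constants $C,c$ may vary between occurrences. They may depend on $m$, on the rate in \eqref{ui} and on fixed parameters such as $z$, but not on $n$. We write $\|\cdot\|$ for Hilbert space norms and operator norms, $\|\cdot\|_2$ for the Frobenius norm, and $s_n(\cdot)$ for the minimal singular value of an $n\times n$ matrix.

\section{Auxiliary Results}\label{aux}

\subsection{Linearization}
Let $N=mn$. Divide $[N]=\{1,\dots,N\}$ into consecutive blocks $J_1,\dots,J_m$ of length $n$, and put $J_{m+1}=J_1$. Let $\bY$ be the $N\times N$ matrix which has $\bX^{(\nu)}$ in the rows $J_\nu$ and columns $J_{\nu+1}$, for $\nu=1,\dots,m$, and zeros elsewhere. Then $\bY^m$ is block diagonal with blocks
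\begin{equation}\label{blocks}
\bW_\nu=\bX^{(\nu)}\cdots\bX^{(m)}\bX^{(1)}\cdots\bX^{(\nu-1)},\qquad \nu=1,\dots,m.
\end{equation}
Each block has the same characteristic polynomial as $\bW$. Hence the empirical eigenvalue distribution $\mu_{\bW}$ of $\bW$ is the image of that of $\bY$, denoted $\mu_{\bY}$, under $z\mapsto z^m$. We shall show that $\mu_{\bY}$ tends to $\mu$.

\subsection{The second moment}
Put $D=D(z)=\det(\bY-z\bI)$, and recall that
$$
U(z):=\int\log|z-\lambda|\,d\mu(\lambda)=
\begin{cases}(|z|^2-1)/2,&|z|\le1,\\ \log|z|,&|z|\ge1.\end{cases}
$$

\begin{lem}\label{second}
For every $z\in\C$ we have $\E|D(z)|^2=\exp\{2NU(z)+o(n)\}$.
\end{lem}
\begin{proof}
Expand
$$
D=\sum_{T\subset[N]}(-z)^{N-|T|}\sum_{\sigma}\operatorname{sign}(\sigma)\prod_{i\in T}\bY_{i\sigma(i)},
$$
where $\sigma$ runs over the permutations of $T$. Different pairs $(T,\sigma)$ involve different sets of entries, so the products are orthogonal in $L^2$. A product vanishes unless $\sigma$ maps $T\cap J_\nu$ into $T\cap J_{\nu+1}$ for every $\nu$, and then these sets have a common size $k$. For given $k$ there are $\big(\binom nk k!\big)^m$ such pairs, and each product has second moment $n^{-mk}$. With $j=n-k$ we get
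$$
\E|D|^2=\sum_{j=0}^n\left(\frac{n!}{n^n}\cdot\frac{(n|z|^2)^j}{j!}\right)^m .
$$
The largest of these $n+1$ terms has $j=\min\{n,\lfloor n|z|^2\rfloor\}$. By Stirling's formula it equals $\exp\{2NU(z)+o(n)\}$.
\end{proof}

\subsection{Alternating forms}
\begin{lem}\label{pauli}
Let $\Phi:(\C^n)^l\to\C$ be multilinear and alternating, and let $x_1,\dots,x_l$ be independent random vectors with $\E\, x_ix_i^*=\bI$. Then, for every unit vector $v\in\C^n$,
$$
\E|\Phi(v,x_2,\dots,x_l)|^2\le\frac1l\,\E|\Phi(x_1,\dots,x_l)|^2 .
$$
\end{lem}
\begin{proof}
Take an orthonormal basis $f_1=v,f_2,\dots,f_n$. The coordinates of each $x_i$ in this basis are orthonormal in $L^2$. By multilinearity and independence,
$$
\E|\Phi(x_1,\dots,x_l)|^2=\sum_{j_1,\dots,j_l}|\Phi(f_{j_1},\dots,f_{j_l})|^2,
$$
and $\E|\Phi(v,x_2,\dots,x_l)|^2$ is the part of this sum with $j_1=1$. Since $\Phi$ is alternating, the $l$ parts defined by $j_i=1$, $i=1,\dots,l$, have the same value, and any term common to two of them is zero.
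\end{proof}

\section{Conditional Second Moments of the Determinant}\label{cond}
Fix $z\in\C$. For $i\in J_\nu$ let $x_i\in\C^n$ consist of the entries of $\sqrt n\,\bY$ in row $i$ and columns $J_{\nu+1}$. The vectors $x_1,\dots,x_N$ are independent and centered, and $\E\, x_ix_i^*=\bI$. For $S\subset[N]$ put $R=[N]\setminus S$ and
$$
M(S)=\E_R|D|^2,
$$
where $\E_R$ denotes integration over the vectors $x_i$, $i\in R$. Thus $M(S)$ is a function of the revealed vectors $x_i$, $i\in S$. In particular $M(\emptyset)=\E|D|^2$ and $M([N])=|D|^2$.

\begin{thm}\label{reveal}
Let $0<\varepsilon<1$. With probability tending to one there is a set $S\subset[N]$ such that
$$
N-|S|<n^{2/3}\qquad\text{and}\qquad M(S)\ge(1-\varepsilon)^N\,\E|D|^2 .
$$
\end{thm}

We first look at a single step. Fix a set $S$ and arbitrary values of the vectors $x_i$, $i\in S$. For $i\in R$ let $\mathcal H_i$ be the Hilbert space of square integrable functions of $(x_k)_{k\in R\setminus\{i\}}$. The determinant is affine in $x_i$, so $D=b_i+A_ix_i$ with a vector $b_i\in\mathcal H_i$ and a linear map $A_i:\C^n\to\mathcal H_i$. In this notation
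\begin{equation}\label{step}
M(S\cup\{i\})=\|b_i+A_ix_i\|^2,\qquad M(S)=\E_{\{i\}}\|b_i+A_ix_i\|^2 .
\end{equation}
We think of $\|A_i\|^2/M(S)$ as the influence of row $i$.

\begin{lem}\label{influence}
We have $\sum_{i\in R}\|A_i\|^2\le m\,M(S)$.
\end{lem}
\begin{proof}
Each row of $\bY-z\bI$ is a row of $\bY$ plus a row of $-z\bI$. Expanding in the rows of $R$ gives $D=\sum_{T\subset R}D_T$, where the determinant $D_T$ takes the rows in $T$ from $\bY$, the rows in $R\setminus T$ from $-z\bI$, and the rows in $S$ from $\bY-z\bI$. The term $D_T$ is linear in each $x_k$ with $k\in T$ and does not involve $x_k$ for $k\in R\setminus T$. As the $x_k$ are independent and centered, the terms $D_T$ are orthogonal. For the same reason, so are the terms of
$$
A_iv=\sum_{T\ni i}D_T\big|_{x_i=v},\qquad v\in\C^n .
$$

Now let $i\in R\cap J_\nu$. The vectors $x_k$, $k\in T\cap J_\nu$, all occupy the same columns, so $D_T$ is an alternating form in them. Apply Lemma \ref{pauli} to this form with the other vectors fixed, and then integrate over the other vectors of $R$. This gives
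$$
\|A_i\|^2=\sup_{\|v\|=1}\sum_{T\ni i}\E_R\Big|D_T\big|_{x_i=v}\Big|^2
\le\sum_{T\ni i}\frac{\E_R|D_T|^2}{|T\cap J_\nu|}.
$$
When we sum over $i\in R\cap J_\nu$, each set $T$ occurs $|T\cap J_\nu|$ times. So each of the $m$ blocks contributes at most $\sum_T\E_R|D_T|^2=M(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reveal}]
Call a set $S\ne[N]$ \emph{blocked} if
\begin{equation}\label{drop}
M(S\cup\{i\})<(1-\varepsilon)M(S)
\end{equation}
for every $i\in R$. Fix $S$, put $r=|R|$, and condition on the vectors $x_k$, $k\in S$. The event \eqref{drop} then depends on $x_i$ alone, so these $r$ events are independent. If $M(S)=0$ they are empty. Otherwise, by \eqref{step} and the Chebyshev bound of Lemma \ref{quadratic}, the $i$-th event has probability at most $C_\varepsilon\|A_i\|^2/M(S)$. By Lemma \ref{influence} these probabilities sum to at most $mC_\varepsilon$. The inequality of arithmetic and geometric means therefore gives
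$$
\Pr\{S\text{ is blocked}\}\le(mC_\varepsilon/r)^r .
$$
There are $\binom Nr\le(eN/r)^r$ sets $S$ with $|R|=r$. Hence the probability that some set with $r\ge n^{2/3}$ is blocked is at most
$$
\sum_{r\ge n^{2/3}}\Big(\frac{emC_\varepsilon N}{r^2}\Big)^r\le\sum_{r\ge1}\big(em^2C_\varepsilon n^{-1/3}\big)^r\to0 .
$$
If no such set is blocked, start from $S=\emptyset$ and, as long as $N-|S|\ge n^{2/3}$, add an index for which \eqref{drop} fails. There are at most $N$ steps, and each multiplies $M(S)$ by at least $1-\varepsilon$.
\end{proof}

\section{The Minimal Singular Value of the Matrix $\bY-z\bI$}\label{singular}
The rows left over by Theorem \ref{reveal} will be handled by a crude bound on $\|(\bY-z\bI)^{-1}\|$. We begin with a single factor.

\begin{lem}\label{invert}
Fix $a\ge2$ and $\nu$. Uniformly over non-random matrices $\bH$ with $\|\bH\|\le n^a$,
$$
\Pr\{s_n(\bX^{(\nu)}+\bH)\le n^{-2a-7}\}\to0 .
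$$
\end{lem}
\begin{proof}
Put $\bB=\sqrt n(\bX^{(\nu)}+\bH)$, $\theta=n^{-a-3}$ and $d=\lceil n^{3/4}\rceil$. It suffices to show that $\Pr\{s_n(\bB)\le\theta^2/4\}\to0$. Call a unit vector \emph{spread} if at least $d$ of its coordinates have modulus at least $\theta$. Let $\bB'$ stand for any of the following $n+1$ matrices: $\bB^T$, or $\bB$ with one row deleted. Let $\mathcal E$ be the event that, for each $\bB'$, every unit vector $v$ with $\|\bB'v\|\le\theta$ is spread.

We first show that $\Pr\{\mathcal E\}\to1$. Since $\E\|\bX^{(\nu)}\|_2^2=n$, we have $\|\bB\|\le n^{a+1}$ with probability tending to one. Suppose that this bound holds and that $\|\bB'v\|\le\theta$ for a unit vector $v$ which is not spread. Round the real and imaginary parts of its coordinates towards zero to multiples of $\theta$. The resulting vector $w$ has fewer than $d$ non-zero coordinates, and
$$
\max_j|w_j|\ge\frac1{2\sqrt n},\qquad
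\|\bB'w\|\le\theta+n^{a+1}\theta\sqrt{2n}<\frac1{4\sqrt n}.
$$
There are at most $n^d(3/\theta)^{2d}=e^{o(n)}$ possible vectors $w$. Fix one of them, and an index $j$ with $|w_j|\ge1/(2\sqrt n)$. The coordinates of $\bB'w$ are independent. Conditioning on all columns of $\bB'$ but the $j$-th and using Lemma \ref{small}(i), we see that each coordinate has modulus less than $1/(4\sqrt n)$ with probability at most $q<1$. Thus
$$
1-\Pr\{\mathcal E\}\le o(1)+(n+1)e^{o(n)}q^{n-1}\to0 .
$$

For each $i$ choose a unit vector $v^{(i)}$ annihilated by all rows of $\bB$ other than the $i$-th, as a measurable function of those rows. Call $i$ \emph{bad} if $v^{(i)}$ is spread and $|(\bB v^{(i)})_i|\le\theta/4$. Row $i$ is independent of $v^{(i)}$, so $\Pr\{i\text{ is bad}\}\le Cd^{-1/2}$ by Lemma \ref{small}(ii).

Suppose that $\mathcal E$ holds and $s_n(\bB)\le\theta^2/4$. Take a unit vector $u$ with $\|\bB^Tu\|\le\theta^2/4$. Then $u$ and all the $v^{(i)}$ are spread, and
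$$
|u_i|\,|(\bB v^{(i)})_i|=|u^T\bB v^{(i)}|\le\theta^2/4 .
$$
So every $i$ with $|u_i|\ge\theta$ is bad, and there are at least $d$ bad indices. By Markov's inequality this has probability at most $Cnd^{-3/2}\le Cn^{-1/8}$.
\end{proof}

\begin{cor}\label{resolvent}
For every $z\in\C$ there is a constant $C$ such that, with probability tending to one, $\bY-z\bI$ is invertible and $\|(\bY-z\bI)^{-1}\|\le n^C$.
\end{cor}
\begin{proof}
Each bound below holds with probability tending to one. By Markov's inequality and Lemma \ref{invert} with $\bH=0$, we have $\|\bX^{(\nu)}\|\le n$ and $\|(\bX^{(\nu)})^{-1}\|\le n^{11}$ for all $\nu$. Write the block \eqref{blocks} as $\bW_\nu=\bX^{(\nu)}\bP_\nu$, where $\bP_\nu$ is the product of the other factors ($\bP_\nu=\bI$ if $m=1$). As in \cite{GT:prod}, we factor
$$
\bW_\nu-z^m\bI=(\bX^{(\nu)}-z^m\bP_\nu^{-1})\,\bP_\nu .
$$
Lemma \ref{invert} with $a=11m$, applied conditionally on $\bP_\nu$, yields $\|(\bW_\nu-z^m\bI)^{-1}\|\le n^C$ for all $\nu$. Hence $\|(\bY^m-z^m\bI)^{-1}\|\le n^C$, and the claim follows from $\|\bY\|\le n$ and
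\[
(\bY-z\bI)^{-1}=(\bY^m-z^m\bI)^{-1}\sum_{l=0}^{m-1}z^l\,\bY^{m-1-l}.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{proof}
We prove Theorem \ref{general}, which contains Theorem \ref{main}. Put
$$
U_n(z)=\frac1N\log|D(z)|=\int\log|z-\lambda|\,d\mu_{\bY}(\lambda).
$$

Fix $z$ and suppose that $\bB=\bY-z\bI$ is invertible. Given $S\subset[N]$, let $\widetilde{\bB}$ be obtained from $\bB$ by replacing the rows outside $S$ with independent copies $\rho_i$. The rows of $\widetilde{\bB}\bB^{-1}$ with indices in $S$ are rows of the identity matrix, and the others are $\rho_i\bB^{-1}$. By Hadamard's inequality,
$$
|\det\widetilde{\bB}|^2\le|D|^2\prod_{i\notin S}\|\rho_i\|^2\|\bB^{-1}\|^2 .
$$
Integrating over the copies and using $\E\|\rho_i\|^2=1+|z|^2$, we obtain
\begin{equation}\label{hadamard}
M(S)\le|D|^2\Big((1+|z|^2)\|\bB^{-1}\|^2\Big)^{N-|S|}.
\end{equation}
This holds pointwise for all $S$ at once, so it applies to the random set of Theorem \ref{reveal}. Together with Corollary \ref{resolvent} it shows that, for each $\varepsilon\in(0,1)$, with probability tending to one,
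$$
(1-\varepsilon)^Ne^{-Cn^{2/3}\log n}\ \E|D|^2\le|D|^2\le n\,\E|D|^2 ;
$$
the upper bound is just Markov's inequality. Since $\varepsilon$ is arbitrary, Lemma \ref{second} gives
\begin{equation}\label{pointwise}
U_n(z)\to U(z)\quad\text{in probability, for every }z\in\C .
\end{equation}

The passage from potentials to measures is standard (compare \cite{TV}). Let $\mathcal K$ be a disc and let $dz$ denote planar Lebesgue measure. For all $\lambda\in\C$ we have $\int_{\mathcal K}\log^2|z-\lambda|\,dz\le C(1+|\lambda|^2)$. Schur's inequality gives $\E\int|\lambda|^2d\mu_{\bY}\le N^{-1}\E\|\bY\|_2^2=1$. By Jensen's inequality, $\E\int_{\mathcal K}U_n^2\,dz$ is therefore bounded in $n$. For any $\delta>0$ the Cauchy--Schwarz inequality now yields
$$
\E\int_{\mathcal K}|U_n-U|\,dz\le C\delta+C\Big(\int_{\mathcal K}\Pr\{|U_n(z)-U(z)|>\delta\}\,dz\Big)^{1/2}.
$$
By \eqref{pointwise} and dominated convergence, the left side tends to zero.

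Let $\psi$ be a smooth function with compact support in $\C$. Then $\varphi(z)=\psi(z^m)$ is such a function too. Using the linearization and $\Delta\log|z|=2\pi\delta_0$, we get
\begin{equation}\label{final}
\E\Big|\int\psi\,d\mu_{\bW}-\int\psi(z^m)\,d\mu(z)\Big|
=\frac1{2\pi}\,\E\Big|\int(U_n-U)\,\Delta\varphi\,dz\Big|\to0 .
\end{equation}
Thus the probability measures $\E\mu_{\bW}$ converge vaguely, and hence weakly, to the probability measure with distribution function $G$. This measure has a density, so by P\'olya's theorem the distribution functions converge uniformly. This is \eqref{claim}. \qed

\section{Appendix}
In both lemmas $\xi=(\xi_1,\dots,\xi_n)$ has independent coordinates, each distributed as one of the variables $X^{(\nu)}_{jk}$.

\begin{lem}\label{quadratic}
For every $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$, depending only on $\varepsilon$ and the rate in \eqref{ui}, with the following property. If $b$ is a vector in a complex Hilbert space $\mathcal H$, the map $A:\C^n\to\mathcal H$ is linear, and $M=\E\|b+A\xi\|^2>0$, then
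$$
\Pr\{\|b+A\xi\|^2<(1-\varepsilon)M\}\le C_\varepsilon\|A\|^2/M .
$$
\end{lem}
\begin{proof}
Write $A\xi=\sum_j\xi_ja_j$, so that $M=\|b\|^2+\sum_j\|a_j\|^2$. Choose $K$ such that the supremum in \eqref{ui} is at most $\varepsilon/2$. Expanding the square and truncating only the diagonal terms, we find $\|b+A\xi\|^2\ge Z$, where
$$
Z=\|b\|^2+\sum_j\|a_j\|^2|\xi_j|^2I\{|\xi_j|\le K\}
+\sum_j2\re\big(\xi_j\langle a_j,b\rangle\big)+\sum_{j\ne k}\xi_j\overline{\xi_k}\langle a_j,a_k\rangle .
$$
We have $\E Z\ge(1-\varepsilon/2)M$. By independence and \eqref{moments}, the variances of the three sums are at most
$$
K^2\sum_j\|a_j\|^4,\qquad 4\sum_j|\langle a_j,b\rangle|^2,\qquad 2\sum_{j,k}|\langle a_j,a_k\rangle|^2 .
$$
(In the last sum the term $(j,k)$ is correlated only with itself and with the term $(k,j)$.) Now $\|a_j\|\le\|A\|$, and $\sum_j|\langle a_j,h\rangle|^2=\|A^*h\|^2\le\|A\|^2\|h\|^2$ for every $h\in\mathcal H$. Hence $\operatorname{Var}Z\le3(K^2+6)\|A\|^2M$. Chebyshev's inequality gives the claim with $C_\varepsilon=12(K^2+6)\varepsilon^{-2}$.
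\end{proof}

The last lemma uses the following inequality of Erd\H os \cite{Er}, a direct consequence of Sperner's theorem. \emph{If $c_1,\dots,c_l$ are real numbers with $|c_j|\ge\delta>0$ and $\eta_1,\dots,\eta_l$ are independent uniform signs, then $\sum_j\eta_jc_j$ lies in any given open interval of length $2\delta$ with probability at most $2^{-l}\binom l{\lfloor l/2\rfloor}\le l^{-1/2}$.}

\begin{lem}\label{small}
There are constants $q<1$ and $C$ such that the following hold for all $t\in\C$.
\begin{itemize}
\item[\rm(i)] $\Pr\{|\xi_j-t|<1/2\}\le q$ for every $j$.
\item[\rm(ii)] If at least $d\ge1$ coordinates of $v\in\C^n$ have modulus at least $\theta>0$, then
$$
\Pr\Big\{\Big|\sum_jv_j\xi_j-t\Big|\le\theta/4\Big\}\le Cd^{-1/2}.
$$
\end{itemize}
\end{lem}
\begin{proof}
Let $\xi'$ be an independent copy of $\xi$. The variables $V_j=|\xi_j-\xi_j'|^2$ have mean $2$ and are uniformly integrable by \eqref{ui}. Choose a constant $L\ge1$ with $\E V_jI\{V_j>L\}\le1/2$. Then $2\le1+L\Pr\{V_j\ge1\}+1/2$, that is,
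\begin{equation}\label{apart}
\Pr\{|\xi_j-\xi_j'|\ge1\}\ge p:=1/(2L).
\end{equation}
It follows that $\Pr\{|\xi_j-t|<1/2\}^2\le1-p$, which proves (i).

For (ii), let $\eta_j$ be uniform signs, independent of each other and of $\xi,\xi'$. The sum $\sum_jv_j\xi_j$ has the same distribution as
$$
\sum_jv_j\frac{\xi_j+\xi_j'}2+\sum_j\eta_jc_j,\qquad c_j=v_j\frac{\xi_j-\xi_j'}2 .
$$
By \eqref{apart} and Chebyshev's inequality, outside an event of probability at most $C/d$, at least $pd/2$ of the numbers $c_j$ have modulus at least $\theta/2$. In that case at least $pd/4$ of them satisfy $|\re c_j|\ge\theta/3$, or at least $pd/4$ satisfy $|\im c_j|\ge\theta/3$. Condition on $\xi$, $\xi'$ and the signs at all other indices. Erd\H os' inequality with $\delta=\theta/3$, applied to the real or the imaginary part, bounds the conditional probability by $(pd/4)^{-1/2}$.
\end{proof}

\end{document}
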